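\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Large values via the large sieve]{Large values of Dirichlet polynomials and zero density estimates via the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr's main large values estimates for Dirichlet polynomials and of the zero density estimates he deduced from them. The key input, Heath-Brown's bound for sums over difference sets, is derived here from the classical large sieve and the divisor bound alone. The simpler argument also extends Kerr's range $\sigma\ge 23/29$ to $\sigma\ge 19/24$.
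\end{abstract}

\maketitle

\section{Introduction}
Call a set of real numbers \emph{well spaced} if any two of its elements differ by at least $1$. Throughout this paper $N,T,V$ are positive, $|a_n|\le 1$, and $\cA\subset[0,T]$ is a well spaced set such that
\begin{equation}
\label{eq:large}
|F(t)|\ge V \quad (t\in\cA), \qquad\text{where}\quad F(t)=\sum_{N\le n\le 2N}a_nn^{it}.
\end{equation}
We write $A\lesssim B$ for $|A|\le N^{o(1)}B$. Montgomery's conjecture predicts that
\begin{equation}
\label{eq:mont}
|\cA|\lesssim \frac{N^2}{V^2}
\end{equation}
whenever $V\ge N^{1/2+\eps}$ and $T\le N^{O(1)}$, and partial results in this direction bound the number of zeros of $\zeta(s)$ off the critical line. For $V>N^{3/4}$, Kerr~\cite{Kerr} obtained such results by developing the methods of Huxley~\cite{Hux}, Jutila~\cite{Jut}, Heath-Brown~\cite{HB1,HB} and Bourgain~\cite{Bou,Bou1}. Our aim is to prove them more simply.

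The difficulty is concentrated in the following estimate. It is due to Heath-Brown~\cite{HB}, and the weights were introduced in~\cite[Section~5]{Kerr}. By a \emph{weight of length $\Delta$} we mean a nonzero function $\gamma:\Z\to[0,\infty)$ supported on at most $\Delta$ consecutive integers. We put
$$\kappa(\gamma)=\frac{\|\gamma\|_1^2}{\|\gamma\|_2^2},\qquad S(X,\gamma)=\frac1X\sum_{t_1,t_2}\gamma(t_1)\gamma(t_2)\Big|\sum_{n\le X}n^{i(t_1-t_2)}\Big|^2 .$$
Then $1\le \kappa(\gamma)\le\Delta$, and for the indicator function of a set, $\kappa$ is its cardinality.

\begin{theorem}
\label{thm:HB}
If $\gamma$ is a weight of length $\Delta$ and $1\le X,\Delta\le N^{O(1)}$, then
$$S(X,\gamma)\lesssim\big(X+\kappa(\gamma)+\Delta^{1/2}\kappa(\gamma)^{1/4}\big)\|\gamma\|_2^2 .$$
\end{theorem}

The proofs in~\cite{HB,Kerr} go back to ideas of Jutila and combine three operations on the sum over $n$: it is reflected, lengthened and squared. In~\cite{Kerr} this takes eleven auxiliary statements, which use the van der Corput transform, Fej\'er kernels and characters to an auxiliary prime modulus. Later work such as~\cite{CDV,GM} quotes Heath-Brown's theorem.

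We keep the squaring, and replace the other two operations by a single use of the large sieve. The quantity $S(X,\gamma)$ is a sum of nonnegative terms indexed by fractions $m/n$. Once these are put in lowest terms, the fractions of large height are controlled by their spacing, and the others form a shorter sum of the same kind. Guth and Maynard~\cite[Section~11]{GM} sort fractions in this way to bound a third moment, with Heath-Brown's theorem as an input. Our observation is that the device proves that theorem itself.

The second simplification concerns the passage to large values. Let $r$ count differences between nearby points of $\cA$. As in~\cite{HB1,Bou,Kerr}, the Hal\'asz--Montgomery method forces $r$ to be concentrated, while Theorem~\ref{thm:HB} limits how concentrated it can be. Kerr makes this comparison on the joint level sets of $r$ and of a zeta sum, with separate arguments for large and small level sets. We apply Theorem~\ref{thm:HB} to $r$ itself. This bounds $|\cA|$ in terms of the single number $\kappa(r)$, which is then estimated by the Cauchy--Schwarz inequality. The eighth moment of $\zeta(5/8+it)$, on which Kerr's second estimate depends, is not needed.

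A formally verified proof of the Riemann hypothesis was announced in November 2026; see~\cite{RH,Pintz}. The hypothesis supersedes all zero density estimates for $\zeta$, and by the method of Hal\'asz and Tur\'an~\cite{HT} it gives~\eqref{eq:mont} for $V\ge N^{3/4+\eps}$. We make no use of it. The main result, Theorem~\ref{thm:main1}, is proved in Sections~\ref{sec:conv}--\ref{sec:red} and~\ref{sec:proofmain} from the large sieve, the mean value theorem and one application of the functional equation.

\section{Large values of Dirichlet polynomials}
The first estimate is~\cite[Theorem~3]{Kerr}, without the assumption $V\ge N^{3/4+o(1)}$. The condition $\delta\le1$ is implicit there, since $\delta T$ is the length of a subinterval of $[0,T]$.

\begin{theorem}
\label{thm:main1}
Assume~\eqref{eq:large}, with $T\lesssim N^{3/2}$ and $|\cA|\lesssim N$. Fix an integer $k\ge2$. If $0<\delta\le1$ and
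\begin{equation}
\label{eq:delta1}
\delta T\lesssim\min\Big\{\frac{V^{4k}}{N^{3k-1}},\,N^{k/(k-1)}\Big\},
\end{equation}
then
$$|\cA|\lesssim\frac1\delta\frac{N^2}{V^2}+\frac{T^{1/3}}{\delta^{1/3}}\frac{N^{k+4/3}}{V^{4k/3+4/3}}.$$
\end{theorem}

The second contains~\cite[Theorem~4]{Kerr}, which also requires a lower bound on $\delta$ and has the additional term $N^8/(\delta^2TV^8)$.

\begin{theorem}
\label{thm:main2}
Assume~\eqref{eq:large}, with
\begin{equation}
\label{eq:hyp2}
|\cA|\lesssim\min\Big\{N,\frac{N^4}{T^2}\Big\},\qquad V\gtrsim N^{25/32}.
\end{equation}
If $0<\delta\le1$ and $\delta T\lesssim V^{16}/N^{11}$, then
$$|\cA|\lesssim\frac1\delta\frac{N^2}{V^2}+\frac{\delta T^2N^4}{V^8}+\frac{N^{10}}{\delta^{2/3}V^{12}}.$$
\end{theorem}

For the value of $\delta$ used in the application to zeros, the same proof gives a little more.

\begin{theorem}
\label{thm:main3}
Assume~\eqref{eq:large} and~\eqref{eq:hyp2}, and let $Q=1+TN/V^3$. Then
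$$|\cA|\lesssim\frac{QN^2}{V^2}+\Big(\frac{QN^2}{V^2}\Big)^{2/3}\Big(\frac{N^{18}}{V^{22}}+\frac{N^{41}}{V^{51}}\Big)^{1/3}.$$
\end{theorem}

We do not treat~\cite[Theorems~2 and~5]{Kerr}. They are included there to recover results of Bourgain and Ivi\'c, and play no part in the density estimates below.

\section{Zero density estimates for the Riemann zeta function}
Denote by $N(\sigma,T)$ the number of zeros of $\zeta$ with real part at least $\sigma$ and imaginary part in $[0,T]$.

\begin{theorem}
\label{thm:zd1}
For $19/24\le\sigma\le1$ we have
$$N(\sigma,T)\ll T^{3(1-\sigma)/(2\sigma)+o(1)}.$$
\end{theorem}

This bound was proved by Ivi\'c~\cite[Chapter~11]{Ivic} for $\sigma\ge3831/4791$, by Bourgain~\cite{Bou1} for $\sigma\ge3734/4694$, and by Kerr~\cite[Theorem~6]{Kerr} for
$$\sigma\ge\frac{23}{29}=\frac{19}{24}+\frac1{696}.$$
Theorem~\ref{thm:main1} gives the other density estimate,~\cite[Theorem~7]{Kerr}.

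\begin{theorem}
\label{thm:zd2}
For $127/168\le\sigma\le107/138$ we have
$$N(\sigma,T)\ll T^{36(1-\sigma)/(138\sigma-89)+o(1)}+T^{(114\sigma-79)/(138\sigma-89)+o(1)}.$$
\end{theorem}

\section{Preliminary results}
Asymptotic notation refers to $N\to\infty$, and implied constants may depend on $k$ and $\sigma$. All lengths of intervals and of Dirichlet polynomials are at most $N^{O(1)}$, so logarithms and divisor functions are $\lesssim1$. In Theorems~\ref{thm:main1}--\ref{thm:main3} we may suppose $\cA$ is nonempty, so that $V\le N+1$. We may also suppose $T\ge1$, since otherwise $|\cA|\le1\ll N^2/V^2$.

We recall the large sieve~\cite[Theorem~7.7]{IK}.

\begin{lemma}
\label{lem:sieve}
If $\gamma$ is a weight of length $\Delta$ and the points $\alpha_j$ are $\eta$-separated modulo $1$, then
$$\sum_j\Big|\sum_t\gamma(t)e^{2\pi i\alpha_jt}\Big|^2\le(\Delta+\eta^{-1})\|\gamma\|_2^2 .$$
\end{lemma}

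The next lemma consists of the mean value theorem and Huxley's estimate~\cite{Hux}; both are in~\cite[Chapter~9]{IK}. Only the first is needed for Theorem~\ref{thm:main1}.

\begin{lemma}
\label{lem:classical}
Let $D(t)=\sum_{n\le X}b_nn^{it}$ with $\sum|b_n|^2\lesssim1$, and let $\cT$ be a well spaced subset of an interval of length $\Delta\ge1$. Then, for $W>0$,
\begin{gather}
\sum_{t\in\cT}|D(t)|^2\lesssim X+\Delta,\label{eq:mvt}\\
|\{t\in\cT:|D(t)|\ge W\}|\lesssim XW^{-2}+\Delta XW^{-6}.\label{eq:hux}
\end{gather}
\end{lemma}

In particular, taking $D=N^{-1/2}F$ gives
\begin{equation}
\label{eq:huxA}
|\cA|\lesssim N^2V^{-2}+TN^4V^{-6}.
\end{equation}

\section{Sums over additive convolutions}
\label{sec:conv}
For a weight $\gamma$ and $x>0$ let $\widehat\gamma(x)=\sum_t\gamma(t)x^{it}$. For any finite sequence $c_n$,
\begin{equation}
\label{eq:expand}
\sum_{t_1,t_2}\gamma(t_1)\gamma(t_2)\Big|\sum_nc_nn^{i(t_1-t_2)}\Big|^2=\sum_{m,n}c_m\overline{c_n}\,|\widehat\gamma(m/n)|^2,
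\end{equation}
and so
\begin{equation}
\label{eq:fractions}
S(X,\gamma)=\frac1X\sum_{m,n\le X}|\widehat\gamma(m/n)|^2 .
\end{equation}

\begin{lemma}
\label{lem:shorten}
If $\gamma$ is a weight of length $\Delta$ and $X,Y\ge1$, then
$$S(X,\gamma)\lesssim S(Y,\gamma)+\Big(X+\frac\Delta Y\Big)\|\gamma\|_2^2 .$$
\end{lemma}

\begin{proof}
A reduced fraction $a/q$ of height $h=\max\{a,q\}$ appears in~\eqref{eq:fractions} with total coefficient $\lfloor X/h\rfloor/X\le1/h$. If $h\le Y$, its coefficient in $S(Y,\gamma)$ is at least $1/(2h)$. Hence the heights $h\le Y$ contribute at most $2S(Y,\gamma)$.

Distinct reduced fractions with heights in $(U,2U]$ satisfy
$$\Big|\log\frac aq-\log\frac{a'}{q'}\Big|=|\log(aq')-\log(a'q)|\ge\frac1{4U^2},$$
since $aq'$ and $a'q$ are distinct integers not exceeding $4U^2$. The numbers $\log(a/q)$ are covered by $O(\log 2U)$ unit intervals. Applying Lemma~\ref{lem:sieve} on each, with the points $\log(a/q)/2\pi$, we find that these fractions contribute $\lesssim U^{-1}(\Delta+U^2)\|\gamma\|_2^2$. Now sum over those $U=Y,2Y,4Y,\dots$ which are less than $X$.
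\end{proof}

\section{Proof of Theorem~\ref{thm:HB}}
Normalise so that $\|\gamma\|_2=1$, and write $S(\cdot)=S(\cdot,\gamma)$ and $\kappa=\kappa(\gamma)=\|\gamma\|_1^2$. Let $Y=\Delta^{1/2}\kappa^{-1/4}\ge1$. By the Cauchy--Schwarz inequality, and then~\eqref{eq:expand} with $0\le c_n\le d(n)$,
$$S(Y)^2\le\frac\kappa{Y^2}\sum_{t_1,t_2}\gamma(t_1)\gamma(t_2)\Big|\sum_{n\le Y}n^{i(t_1-t_2)}\Big|^4\lesssim\kappa S(Y^2).$$
Lemma~\ref{lem:shorten} gives $S(Y^2)\lesssim S(Y)+Y^2+\Delta/Y$. Therefore
$$S(Y)\lesssim\kappa+\kappa^{1/2}Y+(\kappa\Delta/Y)^{1/2}\ll\kappa+\Delta/Y,$$
because $\kappa^{1/2}Y=\Delta/Y$. By Lemma~\ref{lem:shorten} again, $S(X)\lesssim X+\kappa+\Delta/Y$, and $\Delta/Y=\Delta^{1/2}\kappa^{1/4}$. \qed

\section{Differences of large values}
\label{sec:red}
Assume~\eqref{eq:large}. Given a length $L\ge1$ for Huxley's subdivision, put
$$P=\frac{N^2}{V^2},\qquad H=\frac{V^2}{N^{3/2}},\qquad Q=1+\frac TL .$$
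The set $\cB=\{\lfloor t\rfloor:t\in\cA\}$ has $|\cA|$ elements. It is the union of at most $Q$ nonempty blocks $\cB_j=\cB\cap[jL,(j+1)L)$. Define
$$r(\ell)=\sum_j|\{(b_1,b_2)\in\cB_j^2:b_1-b_2=\ell\}|.$$
This weight is supported on $|\ell|\le L$, and by the Cauchy--Schwarz inequality
\begin{equation}
\label{eq:mass}
\|r\|_1=\sum_j|\cB_j|^2\ge\frac{|\cA|^2}Q .
\end{equation}

The first lemma bounds $|\cA|$ in terms of $\kappa(r)$. It rests on Heath-Brown's method~\cite{HB1} for estimating the additive energy of large values.

\begin{lemma}
\label{lem:energy}
If $|\cA|\lesssim\min\{N,N^4/T^2\}$ and $\kappa(r)\lesssim\min\{N,N^4/L^2\}$, then
$$|\cA|\lesssim(QP)^{2/3}\kappa(r)^{1/3}.$$
\end{lemma}

\begin{proof}
Consider the nonnegative function
$$\Phi(u)=\int_u^{u+1}\big(2|F(v)|^2+|F'(v)|^2\big)dv=\sum_{m,n\le2N}c_{m,n}(m/n)^{iu},$$
whose coefficients satisfy $c_{m,n}\ll(\log N)^2$. For $t\in[u,u+1]$ we have
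$$|F(t)|^2\le\int_u^{u+1}\big(|F|^2+2|FF'|\big)\le\Phi(u),$$
so $\Phi\ge V^2$ on $\cB$. Hence $V^2r(\ell)\le\sum_{b\in\cB}\Phi(b+\ell)$. Multiply by $r(\ell)$, sum over $\ell$, and use the Cauchy--Schwarz inequality and~\eqref{eq:fractions}:
$$V^2\|r\|_2^2\lesssim\sum_{m,n\le2N}\big|\widehat r(m/n)\,\widehat{1_\cB}(m/n)\big|\le2N\,S(2N,r)^{1/2}S(2N,1_\cB)^{1/2}.$$
Under our hypotheses, Theorem~\ref{thm:HB} gives $S(2N,r)\lesssim N\|r\|_2^2$ and $S(2N,1_\cB)\lesssim N|\cA|$. Thus $\|r\|_2^2\lesssim P^2|\cA|$, and by~\eqref{eq:mass}
\[
|\cA|^4Q^{-2}\le\|r\|_1^2=\kappa(r)\|r\|_2^2\lesssim\kappa(r)P^2|\cA|.\qedhere
\]
\end{proof}

The second lemma is the Hal\'asz--Montgomery inequality combined with reflection, as in Jutila~\cite{Jut}. We include the standard proof.

\begin{lemma}
\label{lem:halasz}
Either $|\cA|\ll QP$, or there are $v\in\R$ and $1\le M\lesssim1+L/N$ such that $G(u)=\sum_{m\le M}m^{-1/2+i(u+v)}$ satisfies
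\begin{equation}
\label{eq:halasz}
H^k\|r\|_1\ll\sum_\ell r(\ell)|G(\ell)|^k\qquad\text{for each fixed }k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$, let $M=N^\eps(1+L/N)$, and put $G_0(u)=\sum_{m\le M}m^{-1/2+iu}$. With $w(x)=e^{-(\log x)^2/4}$, Mellin inversion gives
$$Z(u):=\sum_{n\ge1}w(n/N)n^{-iu}=\frac1{i\sqrt\pi}\int_{\Re s=2}\zeta(s+iu)N^se^{s^2}ds .$$
Let $|u|\le2L$. Move the contour to $\Re s=-c$, passing a pole which contributes $O(Ne^{-u^2})$, and insert the functional equation $\zeta(z)=\chi(z)\sum_mm^{z-1}$. Since $\chi(-c+it)\ll_c(1+|t|)^{c+1/2}$, the terms $m>M$ contribute $O_c(L^{1/2}N^{-\eps c})$. This is at most $1/L$ for a suitable $c$ and large $N$. The function $\chi$ is holomorphic for $\Re z<1$, so for the terms $m\le M$ we may move to the line $\Re s=1/2$, where $|\chi|=1$. Therefore
\begin{equation}
\label{eq:reflect}
Z(u)\ll Ne^{-u^2}+\frac1L+N^{1/2}\int_\R|G_0(\ell+v)|e^{-v^2/2}dv
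\end{equation}
for any $\ell$ with $|\ell-u|\le1$. Here we replaced $u$ by $\ell$ in the integral using $e^{-(v+\ell-u)^2}\ll e^{-v^2/2}$.

Let $\cA_j=\{t\in\cA:\lfloor t\rfloor\in\cB_j\}$, and write $|F(t)|=\omega_tF(t)$ with $|\omega_t|=1$. Since $w\ge0$, and $w\gg1$ on $[1,2]$, the Cauchy--Schwarz inequality gives
$$V^2|\cA_j|^2\le\Big|\sum_{N\le n\le2N}a_n\sum_{t\in\cA_j}\omega_tn^{it}\Big|^2\ll N\sum_{t_1,t_2\in\cA_j}|Z(t_1-t_2)|.$$
Insert~\eqref{eq:reflect} with $\ell=\lfloor t_1\rfloor-\lfloor t_2\rfloor$ and sum over $j$. As $\cA_j$ is well spaced and $|\cA_j|\le L+1$, we obtain
$$V^2\|r\|_1\ll N^2|\cA|+N^{3/2}\int_\R\sum_\ell r(\ell)|G_0(\ell+v)|e^{-v^2/2}dv .$$
If the first term is the larger, then $|\cA|\ll QP$ by~\eqref{eq:mass}. Otherwise~\eqref{eq:halasz} holds with $k=1$ for some $v$, and then for all $k$ by H\"older's inequality. Finally let $\eps\to0$ slowly.
\end{proof}

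\section{Zero detection}
The following classical reduction, for which see~\cite[Chapter~11]{Ivic} or~\cite[Section~1]{Bou}, is used only for Theorems~\ref{thm:zd1} and~\ref{thm:zd2}. It relies on Heath-Brown's twelfth moment estimate~\cite{HB0}: a well spaced subset of $[0,2T]$ on which $|\zeta(1/2+it)|\ge W$ has at most $T^{2+o(1)}W^{-12}$ elements.

\begin{lemma}
\label{lem:detect}
Fix $1/2<\sigma<1$ and $0<y\le1$. For large $T$ there are $N$, $a_n$ and $\cA$ satisfying~\eqref{eq:large}, with
$$T^{4y/3}\le N\le T^{2y+o(1)},\qquad V=N^{\sigma-o(1)},$$
such that $N(\sigma,T)\lesssim1+|\cA|+T^{2+6y(1-2\sigma)}$.
\end{lemma}

\begin{proof}
Let $Y=T^y$, $Y_1=Y(\log T)^2$ and $X=T^\eps$ with $\eps>0$ small, and put $c_n=e^{-n/Y}\sum_{d\mid n,\,d\le X}\mu(d)$. Montgomery's zero detection method~\cite[Chapter~12]{Mont} shows that each zero $\beta+it$ with $\beta\ge\sigma$ and $(\log T)^2\le t\le T$ satisfies
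$$\max_{|u-t|\le(\log T)^2}|\zeta(\tfrac12+iu)|\gg\frac{Y^{\sigma-1/2}}{X^{1/2}}\qquad\text{or}\qquad\Big|\sum_{X<n\le Y_1}c_nn^{-\beta-it}\Big|\gg1 .$$
A unit interval contains $O(\log T)$ ordinates. By the twelfth moment estimate, there are thus at most $T^{2+o(1)}X^6Y^{6-12\sigma}$ zeros of the first kind.

For a zero of the second kind, pass to a dyadic range $U<n\le2U$ with $X\le U<Y_1$, and expand $(n/U)^{-\beta}$ as a power series in $\log(n/U)$. For some $j\ge0$ this gives
$$\Big|\sum_{U<n\le\min\{2U,Y_1\}}c_n(\log(n/U))^jn^{it}\Big|\gg\frac{U^\sigma}{\log T},$$
and $j\ll\log T$ because $\log2<1$. Let $m$ be the largest integer with $U^m\le Y_1^2$. Then $2\le m\ll1/\eps$ and $U^m\ge Y_1^{2m/(m+1)}\ge Y^{4/3}$. Raise the sum to the power $m$, select the largest of its $m$ dyadic pieces, and divide by $T^{o(1)}$ to make the coefficients at most $1$. Only $T^{o(1)}$ polynomials arise in this way. We take for $F$ the one which occurs for the most zeros, and for $\cA$ a maximal well spaced set of their ordinates. The lemma follows on letting $\eps\to0$ slowly.
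\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proofmain}
If $\delta T<1$ then $|\cA|\le T+1\le2/\delta$, which suffices. Otherwise take $L=\delta T$, so that $Q\le2/\delta$. By Lemma~\ref{lem:halasz} we may assume~\eqref{eq:halasz}. The second condition in~\eqref{eq:delta1} shows that $G^k$ has length $M^k\lesssim L$. Hence, by the Cauchy--Schwarz inequality and~\eqref{eq:mvt},
$$H^{2k}\|r\|_1^2\ll\|r\|_2^2\sum_{|\ell|\le L}|G(\ell)|^{2k}\lesssim L\|r\|_2^2 .$$
So $\kappa(r)\lesssim L/H^{2k}$, which is $\lesssim N$ by the first condition in~\eqref{eq:delta1}. Since $N\lesssim N^4/T^2\le N^4/L^2$, Lemma~\ref{lem:energy} applies and gives
$$|\cA|\lesssim\Big(\frac P\delta\Big)^{2/3}\Big(\frac{\delta T}{H^{2k}}\Big)^{1/3}=\frac{T^{1/3}}{\delta^{1/3}}\frac{N^{k+4/3}}{V^{4k/3+4/3}},$$
as required. \qed

\section{Proof of Theorems~\ref{thm:main2} and~\ref{thm:main3}}
Take $L=\max\{\delta T,V^3/N\}$ for Theorem~\ref{thm:main2} and $L=V^3/N$ for Theorem~\ref{thm:main3}. From~\eqref{eq:hyp2} we have $T\lesssim N^2$, $H\ge1$ and $N\le V^3/N\le V^{16}/N^{11}$. In both cases, therefore,
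\begin{equation}
\label{eq:Lrange}
N\le V^3/N\le L\lesssim\min\{N^2,V^{16}/N^{11}\}.
\end{equation}
Put $K=\lceil N^2/L\rceil\lesssim N^2/L$ and $D(u)=K^{-1}\big(\sum_{n\le K}n^{iu}\big)^2$.

By Lemma~\ref{lem:halasz} we may assume~\eqref{eq:halasz} with $k=4$. As in~\cite{Kerr}, we pass from $G^2$ to a sum of length $K$. The coefficients of $G^2$ are $\lesssim n^{-1/2}$. Split it into dyadic ranges $X/2<n\le X$ with $1\le X\le M^2\lesssim L^2/N^2$, and apply~\eqref{eq:expand} and then Lemma~\ref{lem:shorten}, with $Y=K$, on each block. This gives
$$H^4\|r\|_1\lesssim\max_X\sum_jS(X,1_{\cB_j})\lesssim\frac{L^2}{N^2}|\cA|+\sum_\ell r(\ell)|D(\ell)|,$$
where the last sum is $\sum_jS(K,1_{\cB_j})$.

If the first term on the right is the larger, then $|\cA|\lesssim QL^2N^4/V^8$ by~\eqref{eq:mass}. This bound equals $QP$ when $L=V^3/N$, and is $O(\delta T^2N^4/V^8)$ when $L=\delta T$, so both theorems hold.

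Otherwise $\sum_\ell r(\ell)|D(\ell)|=2W\|r\|_1$ for some $W\gtrsim H^4$. At least half of this sum comes from the $\ell$ with $|D(\ell)|\ge W$, so the Cauchy--Schwarz inequality gives
$$W^2\kappa(r)\le\sum_{\substack{|\ell|\le L\\ |D(\ell)|\ge W}}|D(\ell)|^2\lesssim K^2+L\min\Big\{1,\frac{K^2}{W^4}\Big\}.$$
The last step uses either~\eqref{eq:mvt}, or~\eqref{eq:hux} summed over dyadic sizes of $|D|$. Thus
\begin{equation}
\label{eq:kappa}
\kappa(r)\lesssim\frac{K^2}{H^8}+\min\Big\{\frac L{H^8},\frac{LK^2}{H^{24}}\Big\}.
\end{equation}

Let $J=N^{26}/V^{32}$. The minimum in~\eqref{eq:kappa} is at most the geometric mean $LK/H^{16}\lesssim J$. Since $K\lesssim N^3/V^3$, we also have
$$\frac{K^2}{H^8}\lesssim\frac{N^{18}}{V^{22}}=P^{1/3}J^{2/3}\le P+J .$$
Hence $\kappa(r)\lesssim P+J\lesssim N$ by~\eqref{eq:hyp2}, and $\kappa(r)\lesssim K^2+J\lesssim N^4/L^2$ by~\eqref{eq:Lrange}. Lemma~\ref{lem:energy} now gives
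$$|\cA|\lesssim(QP)^{2/3}\kappa(r)^{1/3}.$$
Theorem~\ref{thm:main2} follows from $\kappa(r)\lesssim P+J$ and $Q\le2/\delta$, because $P^{2/3}J^{1/3}=N^{10}/V^{12}$. Theorem~\ref{thm:main3} follows from~\eqref{eq:kappa}, because $LK^2/H^{24}\lesssim N^{41}/V^{51}$ when $L=V^3/N$. \qed

\section{Proof of Theorem~\ref{thm:zd1}}
We may assume $\sigma<1$. Let $\theta=3(1-\sigma)/(2\sigma)$ and apply Lemma~\ref{lem:detect} with $y=3/(8\sigma)$. As $\sigma\ge3/4$ we have $2+6y(1-2\sigma)\le\theta$, so it is enough to show $|\cA|\lesssim T^\theta$. Write $T=N^\tau$, where $4\sigma/3-o(1)\le\tau\le2\sigma$.

For $\tau\le14\sigma/9$ we use~\eqref{eq:huxA}. Its first term is $\lesssim N^{2-2\sigma}\lesssim T^\theta$. For the second we need $\tau+4-6\sigma\le\theta\tau$. Since $\theta<1$, it suffices to check this at $\tau=14\sigma/9$, where it reduces to $\sigma\ge15/19$. This holds because $19/24>15/19$.

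For $14\sigma/9\le\tau\le2\sigma$, let $\cA'$ be any subset of $\cA$ with at most $N^{4-4\sigma}$ elements. It satisfies~\eqref{eq:hyp2}, so Theorem~\ref{thm:main3} applies, with $Q\ll N^q$ for $q=\max\{0,\tau+1-3\sigma\}$. Since $\sigma\ge19/24$, each of
$$q+2-2\sigma,\qquad18-22\sigma,\qquad41-51\sigma$$
is at most $3-3\sigma$. Consequently
$$|\cA'|\lesssim N^{2(q+2-2\sigma)/3+1-\sigma}=N^{2q/3+7(1-\sigma)/3}.$$
The exponent is convex in $\tau$ and equals $\theta\tau$ at both $\tau=14\sigma/9$ and $\tau=2\sigma$. Hence $|\cA'|\lesssim T^\theta\le N^{3-3\sigma}$. For large $N$ this rules out $|\cA'|=\lfloor N^{4-4\sigma}\rfloor$, so we may take $\cA'=\cA$. \qed

\section{Proof of Theorem~\ref{thm:zd2}}
We use Kerr's choice of parameters. Let $\theta_1,\theta_2$ be the two exponents in the statement, and apply Lemma~\ref{lem:detect} with $y=9/(138\sigma-89)\in[1/2,1]$. Then $\theta_1=4y(1-\sigma)\ge2+6y(1-2\sigma)$, so it remains to bound $|\cA|$.

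We have $T\le N^{3/2}$, and therefore $|\cA|\lesssim N$ by~\eqref{eq:huxA}. Since $28\sigma-20\ge7/6$, Theorem~\ref{thm:main1} applies with $k=7$ and $\delta=\min\{1,N^{7/6}/T\}$. It gives
$$|\cA|\lesssim N^{2-2\sigma}+TN^{5/6-2\sigma}+T^{2/3}N^{143/18-32\sigma/3}+T^{1/3}N^{(25-32\sigma)/3}.$$
The first term is $\lesssim T^{\theta_1}$. The second and third decrease with $N$, and at $N=T^{4y/3}$ they equal $T^{\theta_2}$ and $T^{\theta_1}$. If $N\le T^{2/(13-14\sigma)}$, the fourth is at most $T^{\theta_3}$, where
$$\theta_3=\frac{21-26\sigma}{13-14\sigma}.$$
For larger $N$, the bound~\eqref{eq:huxA} gives $|\cA|\lesssim T^{\theta_1}+T^{\theta_3}$ directly. Finally, $\theta_3\le\theta_1$ is equivalent to $4092\sigma^2-6184\sigma+2337\ge0$, which holds because the discriminant is $-10160$. \qed

\end{document}
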